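\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ten}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title{A short proof of the rigidity of tight quantum teleportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a theorem of Werner, Conlon, Crann, Kribs and Levene showed that, under a Markov condition on the trace, every tight, minimal, faithful teleportation scheme for the commutant of a subalgebra $N\subseteq M_n(\C)$ comes from an orthonormal Pimsner--Popa basis of unitaries normalising $N$. We give a short, elementary proof. Testing the teleportation identity on complementary projections yields an operator identity for each measurement outcome, and the structure of the scheme can be read off from its partial traces. Complete positivity is never used, so the theorem remains true when Bob's corrections are only assumed positive and unital. We also shorten the same authors' construction of unbiased schemes.
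\end{abstract}

\maketitle

\section{Introduction}

In quantum teleportation \cite{bennett}, Alice measures an unknown system together with her half of a shared entangled state and reports the outcome to Bob, who recovers the unknown state by correcting his half. A protocol is thus specified by a resource state $\om$, a positive operator-valued measure (POVM) $\{F_i\}$, and correction channels $\{T_i\}$. Werner \cite{w} classified the tight protocols for $M_n(\C)$, in which all three systems have dimension $n$ and there are $n^2$ outcomes. Each of them is built from an orthonormal basis of $M_n(\C)$ consisting of unitaries.

One may instead wish to transmit only a subalgebra of observables, as happens for hybrid classical/quantum information. Conlon, Crann, Kribs and Levene \cite{cckl} developed such a theory for von Neumann algebras. Their rigidity theorem \cite[Theorem 4.1]{cckl} extends Werner's classification to commutants of subalgebras $N\subseteq M_n(\C)$, with unitary bases replaced by Pimsner--Popa bases in the normaliser of $N$. The finite-dimensional inclusions admitting such bases are studied in \cite{bs}.

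The proof in \cite{cckl} adapts Werner's. It expands $\om$ and the $F_i$ over an auxiliary Pimsner--Popa basis, and so writes the identity map as a sum of products of completely positive maps. It then applies Werner's Radon--Nikodym lemma, the structure of complete order isomorphisms, and a dimension criterion for orthonormality. A different approach to Werner's theorem, through minimal dilations and a diagrammatic calculus, is due to Verdon \cite{verdon}.

In this paper we prove the rigidity theorem in full without these tools. If Alice's input is supported on a projection $p$, then Bob never observes $1-p$. Positive operators whose product has trace zero have product zero, and in Section 3 we deduce that
$$(F_i\ten T_i(x))(1\ten\om)=(F_i\ten1)(x\ten\om)$$
for every outcome $i$ and every observable $x$ to be teleported. In Section 4 we take partial traces of this identity. The result is a single functional equation, and a few substitutions in it determine $T_i$, $\om$ and $F_i$. See Theorem \ref{t:main} for the statement. Section 5, which is independent of Section 4, shortens the proof of the existence theorem for unbiased schemes \cite[Theorem 3.7]{cckl}.

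Several ingredients have precedents. The passage from vanishing probabilities to operator relations is familiar from perfectly correlated states \cite{av} and synchronous correlations \cite[Theorem 5.5]{psstw}. The identity above is verified in \cite[Section 3]{cckl} for the particular schemes constructed there; our starting point is that every scheme satisfies it. Viewing bipartite states and effects as positive maps is standard, and is applied to teleportation in \cite{bblw}. The trace count near the end of our proof is a variant of \cite[Lemma 2]{w}.

\section{Preliminaries}

In this section we fix notation. Subalgebras are unital and self-adjoint, and $\tau$ always denotes a faithful normal tracial state. A \emph{density} is a positive element of trace one.

\subsection{Bases}\label{s:bases}
Let $N\subseteq(M,\tau)$ be an inclusion of von Neumann algebras. We write $e_N$ for the orthogonal projection of $L^2(M,\tau)$ onto $L^2(N,\tau)$. Its restriction to $M$ is the trace-preserving conditional expectation $E_N$. The \emph{normaliser} $\mc N_M(N)$ is the group of unitaries $u\in M$ with $uNu^*=N$.

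A finite family $\{\lambda_i\}\subseteq M$ is a (Pimsner--Popa) \emph{basis} of $M$ over $N$ if $\sum_i\lambda_i^*e_N\lambda_i=1$ \cite{pp}. It is \emph{orthonormal} if $E_N(\lambda_i\lambda_j^*)=\delta_{i,j}1$. The \emph{index} $[M:N]=\sum_i\lambda_i^*\lambda_i$ does not depend on the basis \cite{wat}.

If a basis consists of $d$ unitaries $u_i$, then $[M:N]=d$ and the basis is orthonormal. Indeed, the projections $u_i^*e_Nu_i$ sum to $1$, so they are mutually orthogonal. Thus $e_Nu_iu_j^*e_N=0$ for $i\ne j$, and evaluating at $1$ gives $E_N(u_iu_j^*)=0$.

\subsection{Subalgebras of matrix algebras}
For $N\subseteq M=M_n(\C)$, decompose $\C^n=\bigoplus_j\C^{n_j}\ten\C^{m_j}$ so that
$$N=\bigoplus_jM_{n_j}(\C)\ten1,\qquad N'=\bigoplus_j1\ten M_{m_j}(\C).$$
As in \cite{cckl}, the transpose $x\mapsto x^t$ is taken in the corresponding product basis, so it preserves $N'$. Letting $a\ten b$ act on $L^2(M,\tau)$ by $x\mapsto axb^t$, we regard $e_N$ as an element of $M\ten M$.

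The \emph{Markov trace} for $\C\subseteq N'$ takes the value $m_j/\dim N'$ on the minimal projections of the $j$th summand. It therefore equals $\tau|_{N'}$ precisely when
\begin{equation}\label{e:markov}
\frac{n_j}{n}=\frac{m_j}{\dim N'}\quad\text{for all }j.
\end{equation}

\section{An Operator Identity for Teleportation Schemes}

We recall \cite[Definition 3.1]{cckl}, in the case of finitely many outcomes.

\begin{definition}\label{d:scheme}
Let $A$ and $B$ be commuting von Neumann subalgebras of $(R,\tau)$. Fix von Neumann subalgebras $A_0,A_1\subseteq A$ and $*$-anti-isomorphisms $\gamma_0:A_0\to A_1$, $\gamma_1:A_1\to B$, and put $\Gamma=\gamma_1\circ\gamma_0$. A \emph{teleportation scheme} for $A_0$ relative to $A,B$ consists of a density $\om\in A_0'\cap R$, a POVM $\{F_i\}_{i\in I}\subseteq A$, and normal unital completely positive $A$-bimodule maps $T_i$ on $A\vee B$ preserving $B$, such that
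\begin{equation}\label{e:tele}
\sum_{i\in I}E_{A_0}\big(F_iT_i(\Gamma(x))\om\big)=x,\qquad x\in A_0.
\end{equation}
The scheme is
\begin{itemize}
\item \emph{tight} if $|I|=\dim A_0$;
\item \emph{minimal} if $\om\in A_1\vee B$ and $F_i\in A_0\vee A_1$ for all $i$;
\item \emph{faithful} if $\tau(F_i\rho\om)>0$ for all $i$ and all densities $\rho\in A_0$;
\item \emph{unbiased} if all these numbers equal $|I|^{-1}$.
\end{itemize}
\end{definition}

In \cite{cckl} the map $\sum_i\Ad(F_i)\circ T_i$ is also required to be a one-way LOCC operation. We do not need this for rigidity, and it is automatic when the $F_i$ are projections, as they will be in Section 5.

\begin{lemma}\label{l:key}
Every teleportation scheme satisfies
\begin{equation}\label{e:key}
F_iT_i(\Gamma(x))\om=F_ix\om,\qquad x\in A_0,\ i\in I.
\end{equation}
\end{lemma}

\begin{proof}
Let $p\in A_0$ be a projection and $q=1-p$. The operators $F_iT_i(\Gamma(q))$ and $\om p$ are positive, each being a product of commuting positive operators. By \eqref{e:tele},
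$$\sum_{i}\tau\big(F_iT_i(\Gamma(q))\cdot\om p\big)=\tau(qp)=0.$$
For positive $a,b$, the number $\tau(ab)=\|a^{1/2}b^{1/2}\|_2^2$ is non-negative, and vanishes only if $ab=0$. Hence $F_iT_i(\Gamma(q))\om p=0$ for each $i$, and by symmetry $F_iT_i(\Gamma(p))\om q=0$. It follows that
$$F_iT_i(\Gamma(p))\om=F_iT_i(\Gamma(p))\om p=F_iT_i(1)\om p=F_ip\om.$$
This proves the lemma, since projections span a norm dense subspace of $A_0$.
\end{proof}

\section{Rigidity of Tight Teleportation Schemes}

Let $N\subseteq M=M_n(\C)$. Following \cite{cckl}, take $R=M\ten M\ten N'$ with the product trace, and
$$A=M\ten M\ten1,\quad A_0=N'\ten1\ten1,\quad A_1=1\ten N'\ten1,\quad B=1\ten1\ten N'.$$
Each of $\gamma_0,\gamma_1$ transposes an operator and moves it to the next leg, so $\Gamma(x\ten1\ten1)=1\ten1\ten x$. In a minimal scheme we view $F_i$ (on the first two legs) and $\om$ (on the last two) as elements of $N'\ten N'$. We view $T_i$, which is determined by its restriction to $B$, as a map on $N'$.

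\begin{theorem}[{\cite[Theorem 4.1]{cckl}}]\label{t:main}
Suppose that $\tau|_{N'}$ is the Markov trace for $\C\subseteq N'$, and let $(\om,\{F_i\}_{i=1}^d,\{T_i\}_{i=1}^d)$ be a tight, minimal, faithful teleportation scheme for $A_0$ relative to $A,B$. Then $M$ has an orthonormal basis $\{u_i\}_{i=1}^d\subseteq\mc N_M(N)$ over $N$, and there are a unitary $u\in\mc N_M(N)$ and a positive invertible $z$ in the centre of $N$, such that
\begin{itemize}
\item $\om=[M:N](1\ten z^{1/2}u)e_N(1\ten u^*z^{1/2})$;
\item $F_i=(u_i^*u\ten1)e_N(u^*u_i\ten1)$ for all $i$;
\item $T_i(x)=u_ixu_i^*$ for all $i$ and all $x\in N'$.
\end{itemize}
\end{theorem}

For the rest of the section we write $Q=N'$ and $d=\dim Q$. The trace hypothesis enters through two routine facts.

\begin{lemma}\label{l:routine}
Assume \eqref{e:markov}.
\begin{enumerate}
\item We have $e_N\in Q\ten Q$, and
$$(\tau\ten\id)((x\ten1)e_N)=(\id\ten\tau)((1\ten x)e_N)=d^{-1}x^t,\qquad x\in Q.$$
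\item Every $*$-automorphism of $Q$ is implemented by a unitary in $\mc N_M(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e^j_{kl}$ be the standard matrix units of $Q$. The expectation $E_N$ discards the off-diagonal blocks and takes the normalised partial trace over $\C^{m_j}$ in the $j$th diagonal block. That is,
$$E_N(x)=\sum_{j,k,l}\frac1{m_j}e^j_{kl}\,x\,e^j_{lk},\qquad\text{so}\qquad e_N=\sum_{j,k,l}\frac1{m_j}e^j_{kl}\ten e^j_{kl}.$$
Since $\tau(e^j_{ll})=m_j/d$, both partial traces send $x=e^j_{lk}$ to $d^{-1}e^j_{kl}$.

(2) Up to an inner automorphism, a $*$-automorphism of $Q$ permutes summands with equal $m_j$. By \eqref{e:markov} these also have equal $n_j$, so the permutation is implemented by a unitary on $\C^n$. A unitary normalising $Q$ also normalises $Q'=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Define maps $G_i,W:Q\to Q$ by
$$G_i(a)=(\tau\ten\id)((a\ten1)F_i),\qquad W(b)=(\id\ten\tau)((1\ten b)\om).$$
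They are positive because $\tau$ is a trace, and they determine $F_i,\om\in Q\ten Q$ because $\tau$ is faithful. Put $g_i=G_i(1)$ and $w=W(1)$, and note that $\sum_ig_i=1$. Checking on elementary tensors, we see that
\begin{equation}\label{e:slice}
(\tau\ten\id\ten\tau)\big((F_i\ten1)(a\ten1\ten b)(1\ten\om)\big)=G_i(a)W(b).
\end{equation}
Multiply \eqref{e:key} on the left by $1\ten1\ten b$ and on the right by $a\ten1\ten1$, and apply \eqref{e:slice}. This gives the functional equation
\begin{equation}\label{e:main}
G_i(xa)\,W(b)=G_i(a)\,W(bT_i(x)),\qquad a,b,x\in Q.
\end{equation}
In particular, for $a=b=1$,
\begin{equation}\label{e:special}
G_i(x)\,w=g_i\,W(T_i(x)).
\end{equation}

\emph{Step 1: $G_i$, $W$, $T_i$ are bijective, and $w$, $g_i$ are invertible.} By \eqref{e:slice}, faithfulness says that $\tau(G_i(\rho)w)>0$ for every non-zero positive $\rho\in Q$. So for $x\neq0$, equation \eqref{e:main} gives
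$$G_i(x^*)\,W(T_i(x))=G_i(xx^*)\,w\ne0.$$
Thus $G_i$ and $W\circ T_i$ are injective, and the three maps are bijective since $Q$ is finite-dimensional. Choosing $a,x$ with $G_i(a)=W(T_i(x))=1$, we get $G_i(xa)w=1$, so $w$ is invertible. Choosing $x$ with $G_i(x)=w^{-1}$ in \eqref{e:special} shows that $g_i$ is invertible.

\emph{Step 2: $w$ is central.} Given $y\in Q$, write $y=W(T_i(x))$. Then $G_i(x)w=g_iy$ by \eqref{e:special}. Applying \eqref{e:special} to $x^*$ and taking adjoints gives $wG_i(x)=yg_i$. Hence $wg_iy=wG_i(x)w=yg_iw$ for every $i$, and summing over $i$ yields $wy=yw$.

\emph{Step 3: the form of $T_i$ and $\om$.} The map $\theta=w^{-1}W$ is a unital $*$-preserving bijection of $Q$, and \eqref{e:special} becomes $G_i(x)=g_i\theta(T_i(x))$. Substitute this in \eqref{e:main} and cancel $g_i$ and $w$:
$$\theta(T_i(xa))\,\theta(b)=\theta(T_i(a))\,\theta(bT_i(x)).$$
Since $T_i$ is onto, the case $a=1$ says that $\theta$ reverses products. The case $b=1$ then reads $\theta(T_i(xa))=\theta(T_i(x)T_i(a))$, so $T_i$ is multiplicative. By Lemma \ref{l:routine}(2) there are $u_i,u\in\mc N_M(N)$ with
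$$T_i(x)=u_ixu_i^*,\qquad\theta(x)=(u^*xu)^t,\qquad x\in Q.$$
The element $z=\theta^{-1}(w)$ is positive, invertible and lies in the centre of $Q$, which is also the centre of $N$. Moreover $W(b)=\theta(zb)=(u^*z^{1/2}bz^{1/2}u)^t$. By Lemma \ref{l:routine}(1), the element $d(1\ten z^{1/2}u)e_N(1\ten u^*z^{1/2})$ of $Q\ten Q$ gives rise to the same map $W$, so it equals $\om$.

\emph{Step 4: the form of $F_i$.} Consider the projections $P_i=(u_i^*u\ten1)e_N(u^*u_i\ten1)\in Q\ten Q$. By Lemma \ref{l:routine}(1),
$$(\tau\ten\id)((a\ten1)P_i)=d^{-1}\theta(T_i(a)),\qquad a\in Q.$$
Comparing with $G_i(a)=g_i\theta(T_i(a))$, we obtain $F_i=d(1\ten g_i)P_i$. Thus $F_i=F_iP_i$, and as $0\le F_i\le1$ it follows that $F_i=P_iF_iP_i\le P_i$. Each $P_i$ has trace $1/d$, and by tightness there are $d$ of them. So the positive operator $\sum_i(P_i-F_i)$ has trace $1-1=0$, and $F_i=P_i$ for all $i$.

Finally, $P_i$ projects $L^2(M,\tau)$ onto $u_i^*uN=u_i^*Nu$, while $u_i^*e_Nu_i$ projects onto $u_i^*N$. Conjugating $\sum_iP_i=1$ by the unitary $x\mapsto xu^*$ of $L^2(M,\tau)$ therefore gives $\sum_iu_i^*e_Nu_i=1$. So $\{u_i\}$ is a basis of $d$ unitaries. By \S\ref{s:bases} it is orthonormal and $[M:N]=d$, which completes the proof.
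\end{proof}

\begin{remark}\label{r:weak}
Lemma \ref{l:key} and the proof above use only that the $T_i$ are positive unital maps on $N'$, so the theorem holds under this weaker assumption. Tightness is first used in the trace count of Step 4. Without it, the inequalities $F_i\le P_i$ show that a minimal faithful scheme has at least $d$ outcomes.
\end{remark}

\begin{remark}
Werner's theorem, the case $N=\C$, does not assume faithfulness. The argument recovers this whenever $N$ is a factor, in which case \eqref{e:markov} is automatic. Given a tight minimal scheme, put $\varphi_i(x)=\tau(G_i(x)w)$. These positive functionals sum to $\tau$. For self-adjoint $x,a$, equation \eqref{e:main} shows that $\varphi_i(xa)=\tau(G_i(a)W(T_i(x)))$ is real, and hence equal to $\varphi_i(ax)$. So $\varphi_i$ is a trace on the factor $Q$, and is either faithful or zero.

Step 1, applied to an index with $\varphi_i\neq0$, shows that $w$ is invertible. If $\varphi_j=0$, then $(\tau\ten\tau)(F_j(1\ten w))=0$, so $F_j=0$. Deleting such outcomes leaves a faithful scheme, which has at least $d$ outcomes by Remark \ref{r:weak}. Hence nothing was deleted, and the original scheme is faithful.
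\end{remark}

\section{Unbiased Schemes from the Basic Construction}

The existence theorem of \cite{cckl} also has a short proof. The scheme below is the one given there. What we simplify is the construction of Bob's maps, which in \cite[Lemma 3.8]{cckl} uses auxiliary unitaries in $M_2$ and a tensor product theorem for injective factors.

Let $N\subseteq(M,\tau)$ be \emph{strongly Markov}. This means that it has a finite basis, and that the trace $xe_Ny\mapsto\tau(xy)$ on $M_1=\langle M,e_N\rangle$ is finite and extends $\tau$ once normalised. Repeating the construction gives $M_2=\langle M_1,e_M\rangle$, whose trace we again call $\tau$. We use the following standard facts \cite{js,jp}, where $J$ is the conjugation $x\mapsto x^*$ on $L^2(M,\tau)$:
\begin{enumerate}
\item $M_1=JN'J$, and $e_M$ commutes with $M$;
\item $E_M(e_N)=E_{M_1}(e_M)=[M:N]^{-1}1$;
\item right multiplication on $L^2(M,\tau)$ and on $L^2(M_1,\tau)$ defines $*$-anti-isomorphisms
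$$\gamma_0:N'\cap M\to M'\cap M_1,\qquad\gamma_1:M'\cap M_1\to M_1'\cap M_2.$$
\end{enumerate}

\begin{theorem}[{\cite[Theorem 3.7]{cckl}}]
Let $N\subseteq M$ be strongly Markov, with an orthonormal basis $\{u_i\}_{i=1}^d\subseteq\mc N_M(N)$. Suppose that $Q=N'\cap M$ is finite-dimensional and that $Q\subseteq L\subseteq N'$ for a factor $L$. Then there is an unbiased teleportation scheme in $(M_2,\tau)$, with $d$ outcomes, for $Q$ relative to $M_1$ and $B=M_1'\cap M_2$.
\end{theorem}

In \cite{cckl} the factor $L$ is assumed injective, which we do not need.

\begin{proof}
The centre of $N$ lies in $Q\subseteq L$ and commutes with $N'\supseteq L$, so it is trivial. Hence $M_1=JN'J$ is a factor. As $B=\Gamma(Q)$ is finite-dimensional, multiplication is a normal $*$-homomorphism of $M_1\ten B$ onto $M_1\vee B$. Its kernel is generated by a central projection, necessarily of the form $1\ten p$, and this is mapped to $p$. So the kernel is zero, and we may define $M_1$-bimodule automorphisms of $M_1\vee B\cong M_1\ten B$ by
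$$T_i=\id\ten(\Gamma\circ\Ad(u_i)\circ\Gamma^{-1}).$$
Put $F_i=u_i^*e_Nu_i$ and $\om=d\,e_M$. The $F_i$ are projections in $M_1$ with sum $1$, the operator $\om$ commutes with $Q$, and $E_{M_1}(\om)=1$ since $[M:N]=d$.

For $y\in Q$, left and right multiplication by $y^*$ agree on $N$. Taking adjoints gives $e_Ny=e_N\gamma_0(y)$. One level up we have $\gamma_0(y)e_M=\Gamma(y)e_M$ in the same way, so $e_N\Gamma(y)e_M=e_Nye_M$. Since $u_i$ commutes with $B$ and with $e_M$, for $x\in Q$ we obtain
$$F_iT_i(\Gamma(x))e_M=u_i^*e_N\Gamma(u_ixu_i^*)e_Mu_i=u_i^*e_N(u_ixu_i^*)e_Mu_i=F_ixe_M.$$
This is \eqref{e:key}. Summing over $i$ and using $E_Q(x\om)=x$ gives \eqref{e:tele}. Lastly, for a density $\rho\in Q$,
\[\tau(F_i\rho\om)=\tau(F_i\rho)=\tau(e_Nu_i\rho u_i^*)=1/d.\qedhere\]
\end{proof}

\section{Outlook}

Lemma \ref{l:key} holds in any tracial von Neumann algebra, whereas Section 4 relies on finite dimensionality and on the tensor product structure. We leave two questions open.
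\begin{enumerate}
\item Does \eqref{e:key} lead to rigidity for more general inclusions $N\subseteq M$, as asked in \cite[Section 6]{cckl}?
\item Does an approximate form of \eqref{e:key} give a robust version of Theorem \ref{t:main}, with constants independent of the dimension?
\end{enumerate}

\end{document}
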